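\documentclass[10pt]{revtex4-1}
\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{[\![}
\newcommand{\rb}{]\!]}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\EE}{\mathcal{E}}

\begin{document}

\title{Quantum Reduced Loop Gravity: evolution of a Universe with any number of nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the effective dynamics of a universe based at a cuboidal graph from the Schr\"odinger equation, both in Quantum Reduced Loop Gravity and in the full $SU(2)$ theory. We prove that Thiemann's graph-preserving Euclidean Hamiltonian is essentially self-adjoint. Under its evolution, semiclassical states with spins of order $\bar j$ follow the trajectories of Loop Quantum Cosmology, also across the bounce, with an error of order $1/\bar j$ uniformly in the number $N$ of nodes. This order is optimal and dominates inverse-volume corrections. For the Lorentzian Hamiltonian we prove that the state stays peaked on the effective trajectory for every self-adjoint extension, provided $N\le\exp(\bar j^{\theta'})$ with $\theta'<1$.
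\end{abstract}

\maketitle

\section{Introduction}

Whether the initial singularity survives the quantization of gravity is a question about time evolution. It can be answered in Loop Quantum Cosmology (LQC) \cite{AS}, where only homogeneous geometries are quantized: sharply peaked states bounce, and they do so along the trajectories of an effective Hamiltonian. In Loop Quantum Gravity (LQG) the state of the universe is based at a graph with very many nodes, and the same question is much harder.

Quantum Reduced Loop Gravity (QRLG) \cite{AC13,Mak20} lies between the two theories, since it keeps the graph and restricts the triads to be diagonal. In \cite{AC15} Alesci and Cianfrani computed the expectation value of its Euclidean scalar constraint on semiclassical states with $N$ six-valent nodes. They found the Bianchi I Hamiltonian of LQC, with regulators given by the inverse numbers of nodes along the fiducial directions, and they pointed to enhanced inverse-volume corrections as the signature of the graph.

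This computation has since been extended to the full theory. Dapor and Liegener included the Lorentzian term \cite{DL} and recovered the Hamiltonian of \cite{YDM}. The first quantum correction to the expectation value was found in \cite{ZSH}, and off-diagonal matrix elements were expanded in \cite{LL}. Han and Liu obtained the effective equations as stationary-phase conditions of a path integral \cite{HL}, while Kami\'nski and Liegener proved that the classical flow on the graph preserves homogeneous configurations \cite{KL}.

None of these results bounds the difference between the quantum evolution and the effective one. That it is small is the effective dynamics conjecture, stated as Conjecture 1 in \cite{DLP}, where work towards a proof is mentioned; a possible route is outlined in \cite{KL}. M\"akinen has recently found numerical agreement in QRLG on a graph with one node, for a different regularization of the inverse volume \cite{Mak26}. We know of no proof. Standard semiclassical theorems \cite{Hepp} do not provide one, because the Hamiltonian is unbounded, it is not smooth where a volume vanishes, and a realistic universe has $N$ much larger than the spins. Limits uniform in the lattice size are known for bounded spin systems with polynomial interactions \cite{FKL}, which have neither of the first two difficulties.

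In this work we prove the conjecture for the Euclidean Hamiltonian, with an optimal error which does not depend on $N$, and we prove a version of it for the Lorentzian one. In section \ref{kin} we describe LQG and QRLG in a common notation. In section \ref{ham} we show that the Euclidean operator grows at most linearly with the spins, so that it defines a unique unitary evolution. Semiclassical states are introduced in section \ref{states}, and in section \ref{exp} we expand local operators on them. In section \ref{evol} we control all the fluctuations up to an order growing with the spins. This gives the first main result, Eq.~\eqref{res1}, which holds for both Hamiltonians on graphs of up to almost exponential size. In section \ref{anyN} we remove the restriction on the size for the Euclidean Hamiltonian and obtain the second main result, Eq.~\eqref{res2}. In section \ref{coll} we pass to collective variables, show that the error is optimal and discuss the Gauss constraint. Section \ref{concl} contains the conclusions.

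Several tools are borrowed. The expansion of the volume around its classical value is due to Giesel and Thiemann \cite{GT3}. Following the growth of fluctuations around a classical solution goes back to \cite{Hepp,RS}. The commutator estimate of section \ref{ham} is an elementary case of the operator H\"older bounds of \cite{AP}, and section \ref{anyN} uses the Lieb--Robinson bound \cite{LR,NSY}.

\section{Loop Quantum Gravity on a cuboidal graph}\label{kin}

Let $\Gamma$ be a periodic cuboidal graph with $N_i\ge2$ nodes along the $i$-th fiducial direction, and $N=N_1N_2N_3$. The link $l=(v,i)$ goes from the node $v$ to $v+\vec e_i$. We set $\tau_a=-i\sigma_a/2$ and take
\be
\mathcal H=\bigotimes_l L^2(G_l),\qquad
G_l=SU(2)\ \text{ in LQG},\qquad G_{(v,i)}=\{e^{c\tau_i}\}\ \text{ in QRLG}.
\ee
In QRLG the basis at a link is $e^{imc}$, with $m\in\mathbb Z/2$ and spin $j=|m|$. Multiplication of these functions is the $U(1)$ recoupling rule of \cite{AC15}. The normalized reduced intertwiners are phases, which we absorb into the basis.

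We fix a reference spin $\bar j$, put $\eps=1/\bar j$, and measure areas in units of $\lambda^2=8\pi\gamma l_P^2\,\bar j$. Holonomies $h_l=u^0_l+2u^a_l\tau_a$ act by multiplication, and the fluxes at the two ends of a link are
\be
L^a_l\psi=-i\eps\frac{d}{ds}\psi(e^{s\tau_a}h_l)\Big|_{s=0},\qquad
R^a_l\psi=-i\eps\frac{d}{ds}\psi(h_le^{s\tau_a})\Big|_{s=0}.
\ee
In QRLG only the flux component along the link is kept, and it equals $\eps m$. We denote all the $u^\mu_l,L^a_l,R^a_l$ by $X_\alpha$, and their classical values by $x_\alpha$. Under the bracket
\be
\lb A,B\rb=\frac{1}{i\eps}[A,B]
\ee
the $X_\alpha$ of each link form a real Lie algebra. Its structure constants do not depend on $\eps$ and define the Poisson bracket. For instance, $\lb h_l,L^a_l\rb=\tau_ah_l$ and $\lb h_l,R^a_l\rb=h_l\tau_a$.

The area of a link is $|L_l|=(L^a_lL^a_l)^{1/2}$, and the Ashtekar--Lewandowski volume \cite{AL} of a node is
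\be
V_v=|Q_v|^{1/2},\qquad Q_v=\epsilon_{abc}E^a_1E^b_2E^c_3,\qquad
E^a_i=\tfrac12\big(L^a_{(v,i)}+R^a_{(v-\vec e_i,i)}\big).
\ee
Both commute with all the spins. In \cite{AC15} the volume is evaluated with the three fluxes of each triple of links. That choice changes only numerical coefficients in what follows.

We call \emph{local operator} a finite expression built from the $X_\alpha$, $V_v$ and $|L_l|$ by real linear combinations, products and brackets. The expression is kept fixed, up to translations, as $\eps$ and $\Gamma$ vary. Its symbol $A^\cl$ is the same expression with commuting variables and Poisson brackets. Let $J=1+\sum_l j_l$, where the sum runs over a fixed finite set of links containing those on which $A$ acts. Each building block changes $J$ by a bounded amount and grows polynomially with it. Hence there is $d$ such that, for every $k\geq0$,
\be\label{tame}
\|J^kA\phi\|\le C\eps^{-d}\|J^{k+d}\phi\|.
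\ee
In particular, local operators preserve smooth functions. Here and below $C$ is a constant which may change from line to line and \emph{never depends on $\eps$ or on $\Gamma$}.

\section{Action of the scalar constraint operator}\label{ham}

Let $s$ run over the six directions leaving $v$. We write $h_s$ for the holonomy from $v$ to its neighbor, $h_{ss'}$ for the holonomy around the plaquette which starts along $s$ and returns along $s'$, and $\epsilon(s,s',s'')=0,\pm1$ for the orientation of a triple. The graph-preserving version \cite{GT1} of Thiemann's Euclidean operator \cite{QSD} is
\be\label{HE}
H^E_v=\frac12\,\mathrm{Re}\sum_{s,s',s''}\epsilon(s,s',s'')\,\Tr\big[h_{ss'}\,\mathsf e_{s''}\big],\qquad
\mathsf e_s=\lb h_s,V_v\rb\,h_s^{-1},
\ee
where $\mathrm{Re}\,A=(A+A^\dagger)/2$. In QRLG this is the symmetrized operator of \cite{AC15}, up to a constant factor. The Lorentzian operator is
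\be\label{HL}
H^L_v=-\gamma^2H^E_v+(1+\gamma^2)\,\mathrm{Re}\sum_{s,s',s''}\epsilon(s,s',s'')\,\Tr\big[\mathsf k_s\,\mathsf k_{s'}\,\mathsf e_{s''}\big],\qquad
\mathsf k_s=\lb h_s,K\rb\,h_s^{-1},
\ee
with $K=\lb\sum_vV_v,\sum_vH^E_v\rb$. Only finitely many terms of $K$ contribute to $\mathsf k_s$, and the traces are real polynomials in the quaternion components. Thus both \eqref{HE} and \eqref{HL} are local operators.

We write $H=\sum_vH_v$ for either choice and study
\be\label{Sch}
i\eps\,\partial_t\psi=H\psi .
\ee
This is the evolution generated by the constraint at unit lapse, which is the physical one when dust serves as a clock \cite{HP}. In physical units the Hamiltonian is $\lambda H/(8\pi G\gamma^2)$ and proper time is $\gamma\lambda t$.

Let us first show that \eqref{Sch} has a unique meaning for $H^E$. Let $J_v$ be the operator $J$ for the links entering $H^E_v$, and let $\Pi$ project on $J_v\le\Lambda$. If $u$ is a component of a holonomy, $[u,Q_v]$ is $\eps$ times an expression quadratic in the fluxes, so that
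\be
\beta_0:=\|[u,Q_v]\Pi\|\le C\eps^3\Lambda^2 .
\ee
Since $\Pi$ commutes with $Q_v$, Duhamel's formula gives $\|[u,e^{isQ_v}]\Pi\|\le\min(2,|s|\beta_0)$. Inserting this into $|y|^{1/2}=(2\pi)^{-1/2}\int_0^\infty(1-\cos sy)\,s^{-3/2}ds$ we get
\be
\|[u,V_v]\Pi\|\le\frac1{\sqrt{2\pi}}\int_0^\infty\min(2,s\beta_0)\,\frac{ds}{s^{3/2}}=4\sqrt{\beta_0/\pi}\le C\eps^{3/2}\Lambda .
\ee
Holonomies are bounded and shift $J_v$ by a bounded amount, hence $\|H^E_v\Pi\|\le C\eps^{1/2}\Lambda$. With respect to the eigenspaces of $J_v$ the operator $H^E_v$ is a band matrix of bounded width, and summing over its diagonals we obtain
\be\label{lin}
\|H^E_v\phi\|\le C\eps^{1/2}\|J_v\phi\| .
\ee

If $\phi$ has bounded spins, those of $(H^E)^n\phi$ grow at most linearly in $n$. By \eqref{lin}, $\|(H^E)^n\phi\|/n!$ then grows at most geometrically, so $\phi$ is an analytic vector. A symmetric operator with a dense set of analytic vectors is essentially self-adjoint (\cite{ReedSimon}, Theorem X.39). Therefore \emph{$H^E$ is essentially self-adjoint on the states with bounded spins, both in LQG and in QRLG}.

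We have no such bound for $H^L$. In \eqref{Sch} we then take any self-adjoint extension, if necessary in a larger Hilbert space, where one always exists \cite{AG}. By \eqref{tame}, smooth functions belong to the domain of every extension.

We now turn to the classical flow $\dot x_\alpha=\{x_\alpha,H^\cl\}$. We call a solution \emph{regular} on $[0,T]$ if
\be\label{reg}
C_*^{-1}\le Q^\cl_v\le C_*,\qquad C_*^{-1}\le|L_l|^\cl\le C_*
\ee
at all nodes, links and times. Our constants may depend on $T$ and $C_*$. Homogeneity is not needed until section \ref{coll}, but the solutions of interest are the Bianchi I ones,
\be\label{hom}
h_{(v,i)}=e^{c_i\tau_i},\qquad L^a_{(v,i)}=R^a_{(v,i)}=p_i\,\delta^a_i,\qquad p_i>0 .
\ee

Let us recall why the flow preserves this form \cite{KL}. The function $H^\cl$ is invariant under lattice translations, and under the rotation by $\pi$ around each lattice axis combined with the same internal rotation. Invariance of a configuration under the $i$-th rotation forces the holonomy and the flux along $i$ to commute with $\tau_i$. The fixed points of all these canonical maps therefore have the form \eqref{hom}, with $p_i$ of either sign. The flow of any invariant function preserves the set of fixed points, on which the symplectic form is $N\sum_idc_i\wedge dp_i$. Hence $(c_i,p_i)$ evolve with $\{c_i,p_{i'}\}=\delta_{ii'}$ and with the Hamiltonian $H_{\rm eff}$ given by the value of $H_v^\cl$ on \eqref{hom}.

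On \eqref{hom} one has
\be
\mathsf e_{\pm3}=\pm\tfrac14\sqrt{p_1p_2/p_3}\;\tau_3,\qquad \Tr[h_{12}\tau_3]=-\tfrac12\sin c_1\sin c_2 .
\ee
The same symmetry argument applied to $K$ gives $\mathsf k_{\pm i}=\pm\bar k_i\tau_i$, with $\bar k_1=\frac12\sin c_1(\cos c_2+\cos c_3)$ and cyclic permutations. Each choice of the third axis occurs in sixteen triples, and $\Tr[\tau_1\tau_2\tau_3]=-1/4$. Thus
\begin{align}
H^E_{\rm eff}&=-\sqrt{\frac{p_1p_2}{p_3}}\,\sin c_1\sin c_2+\text{cyclic},\label{effE}\\
H^L_{\rm eff}&=\sqrt{\frac{p_1p_2}{p_3}}\,\Big[\gamma^2\sin c_1\sin c_2-(1+\gamma^2)\,\bar k_1\bar k_2\Big]+\text{cyclic}.\label{effL}
\end{align}
The first is the Hamiltonian of \cite{AC15}, and the isotropic case of the second is that of \cite{YDM,DL}. A solution is regular, with $C_*$ independent of $N$, on every compact interval where the $p_i$ are positive and finite. For an isotropic solution with $H_{\rm eff}\ne0$, energy conservation bounds $p$ from below, while $|\dot p|\le C\sqrt p$. Such a solution is regular on every finite interval, including those which contain the bounce.

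\section{Semiclassical states}\label{states}

Given a classical configuration $x$, we define the fluctuations $\xi_\alpha=X_\alpha-x_\alpha$. For a word $w=(\alpha_1,\dots,\alpha_n)$ of length $|w|=n$ we put $\xi_w=\xi_{\alpha_1}\cdots\xi_{\alpha_n}$. We fix $\theta\in(1/2,1)$ and say that a smooth normalized state $\psi$ is \emph{peaked} at $x$ if
\be\label{peak}
|\langle\psi|\xi_\alpha|\psi\rangle|\le C_0\,\eps,\qquad
\|\xi_w\psi\|\le\big(C_0\sqrt{\eps|w|}\,\big)^{|w|}\quad\text{for }1\le|w|\le\eps^{-\theta},
\ee
with $C_0\geq1$ independent of $\eps$ and $\Gamma$. From now on $\eps$ is smaller than a threshold independent of $\Gamma$, and constants may depend on $C_0$ and $\theta$. The symbol $\EE$ stands for any bound of the form $\exp(-\eps^{-\theta}/C)$, so that it absorbs inverse powers of $\eps$.

The usual coherent states are peaked for every $\theta<1$. A product of peaked single-link states is peaked with the same $C_0$, so it is enough to consider one link, with classical holonomy $h_0$ and flux $p$ along the direction $i$. Suppose that the unnormalized wave function is holomorphic near $G_l$. In a fixed complex ball with coordinates $y$ centered at $h_0$, let
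\be\label{wkb}
\psi_l=b(y)\,e^{S(y)/\eps},\qquad S(0)=0,\qquad \mathrm{Re}\,S\le-|y|^2/C\quad\text{for real }y .
\ee
Here $S$ does not depend on $\eps$, the covector $-i\,dS(0)$ is the classical flux, $|b|\le C$ and $|b(0)|\ge1/C$. Suppose also that $|\psi_l|\le Ce^{-1/C\eps}$ on a fixed complex neighborhood of the real points outside a smaller ball.

Each $\xi_\alpha$ acts on $b$ as multiplication by a holomorphic function vanishing at $y=0$, plus $\eps$ times a vector field. Put $n=|w|$ and $r=\sqrt{\eps n}$. Around a real $y$ we take nested complex balls whose radii differ by $r/n$. By Cauchy's estimate, each factor $\xi_\alpha$ costs at most $C(|y|+r)+C\eps n/r$ in passing from one ball to the next. Hence
\be
|\xi_w\psi_l|\le C^{n+1}(|y|+r)^n\,e^{-|y|^2/C\eps}.
\ee
Since $\|\psi_l\|^2\ge\eps^{\dim G_l/2}/C$, integration gives the second bound in \eqref{peak}. The rest of the group contributes $C^ne^{-1/C\eps}$, which is smaller than $r^n\|\psi_l\|$ for $n\le\eps^{-\theta}$. The first bound in \eqref{peak} follows from Laplace's method, because the term linear in $y$ integrates to zero at leading order.

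In QRLG, with $h=e^{y\tau_i}h_0$ and a fixed width parameter $g>0$, the states of \cite{AC15} and their Gaussian form are
\be\label{gauss}
\sum_m(2j+1)\,e^{-g\eps j(j+1)/2}\,e^{gpm}\,e^{imy},\qquad\qquad
\sum_m e^{-g\eps(m-p/\eps)^2/2}\,e^{imy}.
\ee
Replacing $j$ by $m$ in the first sum produces a relative error $O(e^{-1/C\eps})$. Poisson summation then gives \eqref{wkb} for both, with $S=ipy-y^2/2g$.

In LQG we can take
\be\label{red}
\psi_l=\exp\big[2p\,(z-1)/\eps\big],\qquad z=\langle\uparrow|hh_0^{-1}|\uparrow\rangle,\qquad \tau_i|\uparrow\rangle=\tfrac i2|\uparrow\rangle,
\ee
which is manifestly of the required form. Up to a phase, $z^{2j}$ is the Wigner matrix element with extremal magnetic numbers along the link. Thus \eqref{red} is a superposition of the reduced spin networks of QRLG, seen as states of the full theory.

We can also take the heat-kernel states used in \cite{DL}, with heat-kernel time $g\eps$. Their Poisson resummation \cite{TW} is proportional to
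\be
\sum_{n\in\mathbb Z}\frac{\zeta+4\pi n}{\sin(\zeta/2)}\,e^{-(\zeta+4\pi n)^2/2g\eps},\qquad 2\cos(\zeta/2)=\Tr\big[e^{igp\tau_i}h_0h^{-1}\big],
\ee
where the apparent poles cancel in the sum. This gives $S=-(\zeta^2+g^2p^2)/2g$. For real $h$, $\cos(\zeta/2)$ lies in the filled ellipse $|\mathrm{Im}\,\zeta|\le gp$. Therefore $\mathrm{Re}\,S\le0$, with equality only at $h_0$. The maximum is nondegenerate, since $\mathrm{Re}\,\zeta$ is linear in the displacement along $\tau_i$, while $gp-|\mathrm{Im}\,\zeta|$ is quadratic in the transverse ones.

\section{Semiclassical expansion of local operators}\label{exp}

Let $x=x(t)$ be a regular solution. We associate with each local operator $A$ a formal series $F=\sum_wf_w\xi_w$ in noncommuting letters, by the following rules.

The series of $X_\alpha$ is $x_\alpha+\xi_\alpha$, and sums and products are the formal ones. For a volume or an area $|Q|^{1/2}$ we write $Q=q+Z$, where $q=Q^\cl(x)\ge1/C$ and $Z$ is a polynomial in the $\xi$'s without constant term. We choose $Z$ invariant under the reversal of words, and take the binomial series of $(q+Z)^{1/2}$. The formal bracket of two words is given by the Leibniz rule
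\be\label{leib}
\lb\xi_w,\xi_{w'}\rb=\sum\xi_{w_1}\xi_{w_1'}\,\lb X_\alpha,X_\beta\rb\,\xi_{w_2'}\xi_{w_2},
\ee
where the sum is over the decompositions $w=w_1\alpha w_2$, $w'=w_1'\beta w_2'$, and $\lb X_\alpha,X_\beta\rb$ is written as an affine function of the $\xi$'s. This rule is also an identity between operators.

The coefficients $f_w$ are real, independent of $\eps$ and continuous in $t$. The series of $A^\dagger$ is the reversed series. If the letters are allowed to commute, $F$ becomes the Taylor series of $A^\cl$, so that $f_\emptyset=A^\cl(x)$ and $f_\alpha=\partial_\alpha A^\cl(x)$.

For $0<\rho\le1$ we define
\be
|F|_\rho=\sum_w|f_w|\rho^{|w|},\qquad \|\phi\|_n=\max_{|w|\le n}\rho^{-|w|}\|\xi_w\phi\| .
\ee
We have $|FG|_\rho\le|F|_\rho|G|_\rho$, $|Z|_\rho\le C\rho$ and, from \eqref{leib}, $|\lb F,G\rb|_\rho\le C\rho^{-2}|F|_{2\rho}|G|_{2\rho}$. Hence the series of each local operator has $|F|_\rho\le C$ for small enough $\rho$. Moreover, for a polynomial $P$,
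\be\label{poly}
\|P\phi\|_n\le|P|_\rho\|\phi\|_{n+\deg P},\qquad \|J^k\phi\|\le C\eps^{-k}\|\phi\|_{2k}.
\ee
The second bound holds because $\eps J\le C(1+\sum_l|L_l|^2)$.

Let $F_n$ be the sum of the terms with $|w|\le n$. We claim that for every small fixed $\rho$ and every $k$ there are $C$ and $d$ such that
\be\label{trunc}
\|J^k(A-F_n)\phi\|\le C\eps^{-d}\,2^{-n}\,\|\phi\|_{dn}\qquad\text{for all }n\ge1\text{ and all smooth }\phi .
\ee
We proceed by induction on the expression of $A$, the cases of the $X_\alpha$ and of sums being trivial. Let us call \emph{tail} a polynomial $P$ of degree at most $3n$, containing only words of length at least $n$, with $|P|_{2\rho}\le C$. A tail has $|P|_\rho\le C2^{-n}$, so by \eqref{poly} it obeys the bound in \eqref{trunc}.

For a root, let $\mathcal T_n(y)$ be the Taylor polynomial of degree $n$ of $(q+y)^{1/2}$. For \emph{all} real $y$,
\be
\big|\,|q+y|^{1/2}-\mathcal T_n(y)\big|\le(C|y|)^{n+1}.
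\ee
For $|y|\le q/2$ this is the remainder of the binomial series, and for $|y|>q/2$ the two terms obey the bound separately. Since $J$ commutes with $Z$, the spectral theorem and \eqref{poly} give
\be
\big\|J^k\big(|Q|^{1/2}-\mathcal T_n(Z)\big)\phi\big\|\le C^{n+1}\|J^kZ^{n+1}\phi\|\le C\eps^{-k}(C\rho)^{n+1}\|\phi\|_{3n+3+2k}.
\ee
For small $\rho$ this is enough, because $\mathcal T_n(Z)-F_n$ is a tail.

For a product of $A$ and $B$, with series $F$ and $G$, we write
\be
AB-F_nG_n=A(B-G_n)+(A-F_n)G_n .
\ee
The first term is bounded by \eqref{tame} and the claim for $B$, and the second by the claim for $A$ and \eqref{poly}. The difference $F_nG_n-(FG)_n$ is a tail. For a bracket, the same estimate bounds $\lb A,B\rb-\lb F_n,G_n\rb$ with one more power of $1/\eps$, and $\lb F_n,G_n\rb-\lb F,G\rb_n$ is a tail. This proves \eqref{trunc}.

If $\phi$ is peaked at $x$, then $\|\phi\|_n=1$ for $n\le\eps^{-\theta}$, because $C_0\eps^{(1-\theta)/2}\le\rho$. Taking $d\ge2$ and $n=\lfloor\eps^{-\theta}/d\rfloor$ we get
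\be\label{close}
\|(A-F_n)\phi\|\le\EE .
\ee
By \eqref{peak}, for fixed $r$ the words of $F_n$ with length at least $r$ contribute at most $C\sum_{n'=r}^n(C\sqrt{\eps n'})^{n'}=O(\eps^{r/2})$. Therefore
\be\label{ev}
\langle\phi|A|\phi\rangle=\sum_{|w|\le2}f_w\langle\phi|\xi_w|\phi\rangle+O(\eps^{3/2})=A^\cl(x)+O(\eps),\qquad
\|(A-A^\cl(x))\phi\|=O(\sqrt\eps).
\ee

\section{Evolution of semiclassical states}\label{evol}

We now construct a bounded Hamiltonian $\tilde H(t)$ which acts on peaked states almost as $H$ does, and which keeps them peaked.

Choose $\nu>0$ with $\theta(1+2\nu)<1$. There is a real function $\chi_1(y)=\int\hat\chi_1(\omega)e^{i\omega y}d\omega$ of compact support, equal to $y$ on $[-1,1]$, such that
\be
\kappa=\int e^{|\omega|^{1/(1+\nu)}}|\hat\chi_1(\omega)|\,d\omega<\infty .
\ee
One can take $y$ times a Gevrey cutoff of order smaller than $1+\nu$ \cite{Hor}. Let $F$ be the series of $H_v$ at $x(t)$. We fix a small $\rho$ with $|F|_{2\rho}\le C$, and put $\delta=\rho/\kappa$ and $\chi(y)=\delta\chi_1(y/\delta)$. Then $|\chi|\le\rho$, and $\chi(y)=y$ for $|y|\le\delta\le\rho$. We define
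\be\label{Ht}
\tilde H_v(t)=\sum_{w=(\beta_1,\dots,\beta_\ell)}f_w\,\chi(\xi_{\beta_1})\cdots\chi(\xi_{\beta_\ell}),\qquad \tilde H=\sum_v\tilde H_v .
\ee
The operator $\tilde H_v$ is symmetric, has norm at most $|F|_\rho$, and acts on the same links as $H_v$.

Let $\phi$ be peaked at $x(t)$, and take $n$ as in \eqref{close}. Words longer than $n$ contribute at most $C2^{-n}$ to \eqref{Ht}. In the other words we replace $\xi$ by $\chi(\xi)$ one letter at a time, starting from the left. We use $|\chi(y)-y|\le2\rho|y/\delta|^n$ and $\|\xi_{w'}\phi\|\le(\delta/2)^{|w'|}$ for $|w'|\le2n$. The error for a word of length $\ell$ is at most $2\ell\rho^\ell2^{-n}$, and the total error is at most $2|F|_{2\rho}2^{-n}$. Together with \eqref{close} this gives
\be\label{agree}
\|(H_v-\tilde H_v(t))\phi\|\le\EE .
\ee

To study the evolution generated by $\tilde H$, we insert the Fourier representation of $\chi$ and write
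\be
\tilde H_v=\int W\,d\mu_v,\qquad W=e^{i\omega_1\xi_{\beta_1}}\cdots e^{i\omega_\ell\xi_{\beta_\ell}},\qquad |\omega|=\sum_q|\omega_q| ,
\ee
where the complex measure $\mu_v$ includes the sum over words. Subadditivity of $|\omega|^{1/(1+\nu)}$ gives $\int\exp[(\delta|\omega|)^{1/(1+\nu)}]\,d|\mu_v|\le|F|_\rho$. Furthermore, $\chi(0)=0$ and $\chi'(0)=1$. These two facts imply, respectively,
\be\label{mom}
\int|\omega|^r\,d|\mu_v|\le C^{r+1}r^{(1+\nu)r},\qquad
\int\sum_qi\omega_q\,\delta_{\beta_q\beta}\;d\mu_v=\partial_\beta H_v^\cl(x).
\ee

Conjugation by $W$ acts linearly on the generators of each link,
\be
W^{-1}\xi_\alpha W=\xi_\alpha+(DX)_\alpha=\xi_\alpha+(D\xi)_\alpha+(Dx)_\alpha .
\ee
The exponential of a flux rotates $u$, $L$ and $R$ separately. The exponential of $u^\mu$ adds to the fluxes a linear function of $u$ of size $\eps|\omega_q|$. The matrix $1+D$ is therefore block triangular with orthogonal diagonal blocks, and for all $\omega$
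\be\label{D}
\|D\|\le C\eps|\omega|,\qquad (Dx)_\alpha=-\eps\sum_q\omega_q\{x_\alpha,x_{\beta_q}\}+O(\eps^2|\omega|^2).
\ee
The second relation is Taylor's formula for $\eps|\omega|\le1$, and it follows from the first otherwise. Finally, a telescopic sum of unitary factors gives
\be\label{W1}
\|(W-1)\phi\|\le|\omega|\max_\beta\|\xi_\beta\phi\| .
\ee

Let $\psi$ be peaked at $x(0)$, and let $\tilde\psi(t)$ solve $i\eps\partial_t\tilde\psi=\tilde H(t)\tilde\psi$ with $\tilde\psi(0)=\psi$. By \eqref{mom} and \eqref{D}, $\tilde H(t)$ is bounded and continuous in $t$ on every Sobolev space, so $\tilde\psi(t)$ is smooth. For a word $w=(\alpha_1,\dots,\alpha_n)$, and with $w\backslash q$ the word without its $q$-th letter,
\be\label{Y}
\Big(\partial_t+\frac i\eps\tilde H\Big)\xi_w\tilde\psi=Y_w,\qquad
Y_w=\lb\xi_w,\tilde H\rb\tilde\psi-\sum_{q=1}^n\dot x_{\alpha_q}\,\xi_{w\backslash q}\tilde\psi .
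\ee
Since $\tilde H$ is symmetric, $\|\xi_w\tilde\psi\|$ grows at most by $\int\|Y_w\|dt$.

Fix $\bar n\le\eps^{-\theta}$, and suppose that at some time
\be\label{boot}
\|\xi_{w'}\tilde\psi\|\le\eta^{|w'|}\quad\text{for all }|w'|\le\bar n,\qquad\text{with}\quad \sqrt{\eps\bar n}\le\eta\le1 .
\ee
We estimate $Y_w$ for $n\le\bar n$. We have $[\xi_w,W]=W\sum_I\xi_w^I$, where $I$ runs over the nonempty sets of positions and $\xi^I_w$ has the letters in $I$ replaced by $(DX)_{\alpha_q}$. For a given $I$ only a bounded number of nodes contribute, because $H_v$ must act on the links of those letters. This is why no factor $N$ appears below.

A term with $|I|=r$ has norm at most $(C\eps|\omega|)^r\eta^{n-r}$ when applied to $\tilde\psi$. Using \eqref{mom} and $\binom nr\le(en/r)^r$, the terms with $r\ge2$ contribute to $\|Y_w\|$ at most
\be
\frac{C\eta^n}{\eps}\sum_{r=2}^n\Big(\frac{C\eps n\,r^\nu}{\eta}\Big)^r\le C\eps n^2\eta^{n-2}\le Cn\,\eta^n .
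\ee
The first inequality holds because $\eps n^{1+\nu}/\eta\le\eps^{(1-\theta(1+2\nu))/2}$ tends to zero.

In the terms with $I=\{q\}$, the part containing $D\xi$ contributes at most $C\eta^n$ for each $q$. The other part is
\be
\frac1{i\eps}\sum_v\int(Dx)_{\alpha_q}\,W\,d\mu_v\;\xi_{w\backslash q}\tilde\psi .
\ee
Replacing $W$ by $1$ costs $C\eta^n$, by \eqref{W1}. Replacing $Dx$ by its leading term in \eqref{D} costs $C\eps\eta^{n-1}\le C\eta^n$. By \eqref{mom}, the coefficient which is left is
\be
\sum_{v,\beta}\{x_{\alpha_q},x_\beta\}\,\partial_\beta H^\cl_v=\dot x_{\alpha_q},
\ee
and it cancels the last term in \eqref{Y}. We conclude that \eqref{boot} implies
\be
\|Y_w\|\le C'\,n\,\eta^n ,
\ee
with $C'$ independent of $n$, $\bar n$, $\eta$, $\eps$ and $\Gamma$.

Now choose $\eta(t)=2C_0\sqrt{\eps\bar n}\,e^{C't}$, which is less than $1$ on $[0,T]$. The bounds \eqref{boot} hold at $t=0$. As long as they hold, for $1\le n\le\bar n$,
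\be
\|\xi_w\tilde\psi(t)\|\le(\eta(0)/2)^n+\eta(t)^n-\eta(0)^n<\eta(t)^n .
\ee
There are finitely many words, so by continuity the bounds persist up to $T$. Taking $\bar n=|w|$ we recover the second condition in \eqref{peak}, with constant $2C_0e^{C'T}$.

For the first condition, let $b_1(t)=\max_\alpha|\langle\xi_\alpha\rangle|$ in the state $\tilde\psi(t)$. The bounds just obtained for $|w|\le2$, the telescopic sum leading to \eqref{W1} and the Schwarz inequality give
\be
|\langle W\xi_\beta\rangle|\le b_1+C\eps|\omega|,\qquad |\langle W-1\rangle|\le|\omega|\,b_1+C\eps|\omega|^2 .
\ee
Repeating the estimate of the terms with $|I|=1$ for $\partial_t\langle\xi_\alpha\rangle=\langle\tilde\psi|Y_\alpha\rangle$, we find $|\partial_t\langle\xi_\alpha\rangle|\le C(b_1+\eps)$. Gronwall's inequality gives $b_1\le C\eps$. Hence $\tilde\psi(t)$ is peaked at $x(t)$ on the whole interval, with a constant independent of $\Gamma$.

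We can therefore apply \eqref{agree} to $\tilde\psi(t)$. Since this vector is smooth, Duhamel's formula holds for every self-adjoint extension of $H$, and it bounds the distance between the two evolutions by $\eps^{-1}\int_0^t\sum_v\|(H_v-\tilde H_v)\tilde\psi\|\,ds$. This proves our first main result.

\emph{Let $H$ be any self-adjoint extension of $H^E$ or $H^L$, in LQG or in QRLG. Let $x(t)$ be a regular solution on $[0,T]$, and let $\psi$ be peaked at $x(0)$. Then there are states $\tilde\psi(t)$ peaked at $x(t)$ such that}
\be\label{res1}
\big\|e^{-itH/\eps}\psi-\tilde\psi(t)\big\|\le N\exp\big(-\bar j^{\theta}/C\big),\qquad 0\le t\le T .
\ee

For the states of section \ref{states}, $\theta$ can be any number below $1$. The right-hand side is then negligible whenever $N\le\exp(\bar j^{\theta'})$ with $\theta'<1$. If $\Theta$ is the spectral projector of a self-adjoint local operator $A$ on $|A-A^\cl(x(t))|>\Delta$, then \eqref{ev} and \eqref{res1} give
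\be\label{prob}
\|\Theta\,e^{-itH/\eps}\psi\|\le C\sqrt\eps/\Delta+N\EE .
\ee
Thus areas, volumes and Wilson loops are distributed within $O(\bar j^{-1/2})$ of the effective trajectory, whichever extension is chosen.

\section{Arbitrary number of nodes}\label{anyN}

The factor $N$ in \eqref{res1} accounts for the possibility that somewhere a rare fluctuation brings a node close to zero volume, where $\tilde H$ and $H$ differ. For $H=H^E$ we now show that only fluctuations within a finite distance can affect a given observable. The linear bound \eqref{lin} limits this distance to $\exp(\eps^{-\theta'})$ up to a fixed power, which is compensated by $\EE$.

We fix $1/2<\theta'<\theta$ and put $\Lambda=\exp(\eps^{-\theta'})$. The symbol $M$ stands for any bound of the form $\exp(C\eps^{-1/2})$. Let $|v|$ be the graph distance from a node in the support of the observable. We introduce a spin cutoff which grows with the distance,
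\be
H'=\sum_vH'_v,\qquad H'_v=\Pi_vH^E_v\Pi_v,\qquad \Pi_v=\text{projector on }J_v\le\Lambda_v=\Lambda(1+|v|)^{1/2},
\ee
and we write $\psi(t)=e^{-itH^E/\eps}\psi$ and $\psi'(t)=e^{-itH'/\eps}\psi$. The operator $H'$ is bounded on every Sobolev space.

Let $J_l=1+j_l$. We split $H'_v$ into the finitely many parts which change $j_l$ by a definite amount. Each part obeys \eqref{lin}, being an average of $e^{i\varphi j_l}H'_ve^{-i\varphi j_l}$ against a phase. The commutator with $J_l^k$ multiplies each part by a polynomial of degree $k-1$ in $J_l$. Therefore
\be
\eps^{-1}\|[J_l^k,H']\phi\|\le C\eps^{-1/2}\max_{l'}\|J_{l'}^k\phi\| .
\ee
Initially $\|J_l^k\psi\|\le C\eps^{-k}$, so Gronwall's inequality gives, for each fixed $k$,
\be\label{apriori}
\max_l\|J_l^k\psi'(t)\|\le M ,
\ee
independently of the cutoff. The operator $H^E_v-H'_v$ vanishes on states with $J_v\le\Lambda_v/2$. Hence \eqref{lin} implies
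\be\label{cut}
\|(H^E_v-H'_v)\phi\|\le C\Lambda_v^{-7}\|J_v^8\phi\| .
\ee
In three dimensions $\sum_v(1+|v|)^{-7/2}\le C$, and Duhamel's formula gives
\be\label{duh}
\|\psi(t)-\psi'(t)\|\le M\Lambda^{-7}.
\ee
The last three bounds hold for every large $\Lambda$. Letting $\Lambda\to\infty$ for a moment, Fatou's lemma shows that \eqref{apriori} holds for $\psi(t)$ too.

It remains to compare $\psi'$ with $\tilde\psi$. Let $B$ be a bounded operator acting on a fixed set of links near the origin, and let $B(t)=e^{itH'/\eps}Be^{-itH'/\eps}$. Differentiating $\langle\tilde\psi(s)|B(t-s)|\tilde\psi(s)\rangle$ with respect to $s$ we get
\be\label{cmp}
\langle B\rangle_{\psi'(t)}-\langle B\rangle_{\tilde\psi(t)}=\frac i\eps\sum_v\int_0^t\big\langle\big[H'_v-\tilde H_v(s),B(t-s)\big]\big\rangle_{\tilde\psi(s)}\,ds .
\ee
By \eqref{agree} and \eqref{cut}, the contribution of each node is at most $M\|B\|(\Lambda^{-7}+\EE)\le M\|B\|\Lambda^{-7}$.

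For distant nodes we use the Lieb--Robinson bound in its series form \cite{LR,NSY}. For a bounded $O$ whose support is disjoint from that of $B$, it reads
\be
\|[O,B(t)]\|\le2\|O\|\|B\|\sum_{n\ge1}\frac{(2|t|/\eps)^n}{n!}\sum_{v_1,\dots,v_n}\|H'_{v_1}\|\cdots\|H'_{v_n}\| .
\ee
The inner sum is over the chains in which the support of $H'_{v_1}$ meets that of $B$, each support meets the next one, and the last meets that of $O$. There are at most $C^n$ chains. They have $|v_q|\le Cq$, so the product of the norms is at most $(C\Lambda)^n\sqrt{n!}$. For $O=H'_v-\tilde H_v$ a chain needs $n\ge|v|/C-C$ steps. Thus
\be
\|[O,B(t)]\|\le2\|O\|\|B\|\sum_{n\ge|v|/C-C}\frac{(M\Lambda)^n}{\sqrt{n!}}\le C\|O\|\|B\|\,2^{-|v|/C}\qquad\text{for }|v|\ge r_0=C(M\Lambda)^2 ,
\ee
where we used $n!\ge(n/e)^n$. In this range $\|O\|/\eps\le C|v|$, so all the nodes with $|v|\ge r_0$ together contribute less than $\|B\|/\Lambda$ to \eqref{cmp}. The remaining nodes are at most $Cr_0^3\le M\Lambda^6$ in number. Together with \eqref{duh} this gives
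\be\label{bdd}
\big|\langle B\rangle_{\psi(t)}-\langle B\rangle_{\tilde\psi(t)}\big|\le M\|B\|/\Lambda .
\ee

For a local operator $A$ obeying \eqref{tame}, we take $B=A\Pi$, where $\Pi$ projects on $J\le\Lambda^{1/(d+1)}$. Then $\|B\|\le M\Lambda^{d/(d+1)}$. By the moment bounds, $A(1-\Pi)$ applied to $\psi(t)$ or to $\tilde\psi(t)$ has norm at most $M\Lambda^{-1/(d+1)}$. Since $\theta'>1/2$,
\be\label{unb}
\big|\langle A\rangle_{\psi(t)}-\langle A\rangle_{\tilde\psi(t)}\big|\le M\Lambda^{-1/(d+1)}\le\exp\big(-\eps^{-\theta'}/C\big).
\ee
Applying this to $A$ and to $A^\dagger A$, and using \eqref{ev} for $\tilde\psi(t)$, we obtain our second main result.

\emph{Let $x(t)$ be a regular solution for $H^E$ on $[0,T]$, in LQG or in QRLG, and let $\psi$ be peaked at $x(0)$. For every local operator $A$ there are $C$ and $\bar j_0$, independent of the number of nodes, such that for $\bar j\ge\bar j_0$ and $0\le t\le T$}
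\be\label{res2}
\big|\langle\psi(t)|A|\psi(t)\rangle-A^\cl(x(t))\big|\le\frac{C}{\bar j},\qquad
\big\|\big(A-A^\cl(x(t))\big)\psi(t)\big\|\le\frac{C}{\sqrt{\bar j}} .
\ee

For polynomial $A$ and isotropic data this is Conjecture 1 of \cite{DLP} for the Hamiltonian \eqref{HE}, with a rate and uniformly in $N$. It also covers the volume operator, anisotropic data, and inhomogeneous solutions obeying \eqref{reg}.

\section{Collective variables}\label{coll}

Let us specialize to the solutions \eqref{hom}. As in \cite{AC15}, the whole patch is described by
\be
\bar C_i=N_ic_i,\qquad \bar P_i=\frac N{N_i}\lambda^2p_i,\qquad \{\bar C_i,\bar P_{i'}\}=8\pi G\gamma\,\delta_{ii'} ,
\ee
the bracket now being in physical units. By \eqref{effE}, these variables evolve in proper time with the Hamiltonian
\be\label{LQC}
-\frac1{8\pi G\gamma^2}\bigg(N_1N_2\sqrt{\frac{\bar P_1\bar P_2}{\bar P_3}}\,\sin\frac{\bar C_1}{N_1}\,\sin\frac{\bar C_2}{N_2}+\text{cyclic}\bigg),
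\ee
which is that of LQC with regulators $\mu_i=1/N_i$. The operators for the area of a fiducial plane, averaged over parallel planes, and for the total volume are
\be
\hat P_i=\frac{\lambda^2}{N_i}\sum_v|L_{(v,i)}|,\qquad \hat V=\lambda^3\sum_vV_v .
\ee
They are sums of local operators, so \eqref{res2} gives, for every $N$,
\be\label{final}
\langle\hat P_i\rangle_t=\bar P_i(t)\big[1+O(1/\bar j)\big],\qquad
\langle\hat V\rangle_t=\sqrt{\bar P_1\bar P_2\bar P_3}\,(t)\,\big[1+O(1/\bar j)\big],
\ee
with relative dispersions $O(\bar j^{-1/2})$. The Hamiltonian \eqref{LQC} therefore governs the quantum evolution itself, and the bounce is a property of the solutions of \eqref{Sch}. Since \eqref{final} holds in both theories, the predictions of QRLG for these observables agree with those of full LQG up to $O(1/\bar j)$ throughout the interval.

The error in \eqref{final} cannot be improved, not even for $N\to\infty$. To see this, we take in QRLG the Gaussian states in \eqref{gauss}. Up to $O(\eps^2)$, their first and symmetrized second moments are those of independent Gaussian variables $c_l$ and $p_l$, with variances $g\eps/2$ and $\eps/2g$. For a symmetric local operator, \eqref{ev} then becomes
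\be\label{first}
\langle A\rangle=\bigg[1+\frac\eps4\sum_l\Big(g\,\partial^2_{c_l}+\frac1g\,\partial^2_{p_l}\Big)\bigg]A^\cl+O(\eps^{3/2}).
\ee
Each term of $(H^E_v)^\cl$ is a plaquette trace times a factor such as $\sqrt{E_1E_2/E_3}$. The trace is linear in each of four holonomies, so $\sum_l\partial_{c_l}^2$ acts on it as $-1$. Each $E_i$ is the mean of two fluxes, so $\sum_l\partial^2_{p_l}=\frac12\sum_i\partial^2_{E_i}$. Hence
\be\label{corr}
\langle H^E_v\rangle=-\sqrt{\frac{p_1p_2}{p_3}}\,\sin c_1\sin c_2\bigg[1-\frac{g}{4\bar j}+\frac1{32g\bar j}\Big(\frac3{p_3^2}-\frac1{p_1^2}-\frac1{p_2^2}\Big)\bigg]+\text{cyclic}+O(\bar j^{-3/2}).
\ee
Corrections of this order to expectation values are known in the full theory \cite{ZSH}. With \eqref{res2} we can show that they affect the trajectory.

In QRLG the area $|L_l|$ and the flux $L_l=\eps m_l$ have the same series. By \eqref{close} and \eqref{unb} their expectation values differ by an exponentially small amount, so we may use the flux. By translation invariance, the initial value of $\partial_t\langle L_{(v,i)}\rangle$ is the expectation value of $\lb\sum_{v'}L_{(v',i)},H^E_v\rb$. Applying \eqref{first} to this operator gives $-\partial/\partial c_i$ of the explicit terms in \eqref{corr}, up to $O(\eps^{3/2})$. The second time derivative is the expectation value of the local operator $\lb\lb L_{(v,i)},H^E\rb,H^E\rb$, which equals $\ddot p_i(t)+O(\eps)$ by \eqref{res2}. For isotropic initial data $(c,p)$, Taylor's formula then gives, uniformly in $N$,
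\be\label{sharp}
\frac{\langle\hat P_i\rangle_t}{\bar P_i(t)}-1=\frac t{\bar j}\Big(\frac1{32gp^2}-\frac g4\Big)\frac{\sin2c}{\sqrt p}+O\Big(\frac{t^2}{\bar j}+\frac1{\bar j^{3/2}}\Big).
\ee
For a small fixed $t$ this is exactly of order $1/\bar j$, unless $8g^2p^2=1$ or $\sin2c=0$.

This changes the comparison with LQC proposed in \cite{AC15}. The inverse-volume corrections found there have relative order $\bar j^{-2}$, that is $(N/N_i)^2(l_P^2/\bar P_i)^2$. The fluctuations of the single links produce a correction of order $(N/N_i)\,l_P^2/\bar P_i$, which is larger by a factor $\bar j$. It depends on the state, and it does not average out over the nodes.

So far the LQG states have not been projected on the solutions of the Gauss constraint, as in \cite{DL,DLP}. On smaller graphs the bound \eqref{res1} is strong enough to allow for the projector $\mathcal P$. Let $\psi$ be the homogeneous product of the states \eqref{red}. By Markov's inequality, for each direction $i$ there is a spin $j_i\le C/\eps$ which has probability at least $\eps/C$ on a link. Consider the component of $\psi$ with spin $j_i$ on all the links along $i$. At each node, its overlap with the normalized intertwiner which pairs opposite links is $\prod_i(2j_i+1)^{-1/2}$. As $\mathcal P$ preserves the spins,
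\be
\|\mathcal P\psi\|\ge(\eps/C)^{3N}.
\ee

Let $A$ be a gauge-invariant self-adjoint polynomial in the $X_\alpha$, such as $Q_v$, $|L_l|^2$ or a Wilson loop. Let $\Theta$ be as in \eqref{prob}, with $\Delta$ fixed. For $n=\lfloor\eps^{-\theta}/\deg A\rfloor$, the bounds \eqref{peak} give
\be
\|\Theta\tilde\psi(t)\|\le\Delta^{-n}\|(A-A^\cl)^n\tilde\psi(t)\|\le\big(C\eps^{(1-\theta)/2}/\Delta\big)^n\le\EE .
\ee
Suppose that the evolution commutes with gauge transformations, which is automatic for $H^E$. Then $\mathcal P$ commutes with it and with $\Theta$, and \eqref{res1} gives
\be
\frac{\|\Theta\,e^{-itH/\eps}\mathcal P\psi\|}{\|\mathcal P\psi\|}\le(C\bar j)^{3N}(N+1)\exp\big(-\bar j^\theta/C\big).
\ee
Hence gauge-invariant states also follow the effective trajectory, with a probability exponentially close to one, provided $N\le\bar j^{\theta'}$ with $\theta'<1$.

\section{Conclusions}\label{concl}

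We have shown that the effective Hamiltonian obtained in \cite{AC15} from an expectation value describes the unitary evolution of a universe based at a cuboidal graph. The Euclidean operator is essentially self-adjoint, and local and collective observables follow the effective trajectory with an error $O(1/\bar j)$ for any number of nodes. The proof applies to QRLG and to the full $SU(2)$ theory with the Ashtekar--Lewandowski volume, and so it also justifies the reduction at the level of the dynamics. The error is optimal, and it is generically larger than inverse-volume corrections.

For the Lorentzian operator we have established the effective dynamics of \cite{DL} in the form \eqref{res1}, independently of the self-adjoint extension. This controls probability distributions, but not the expectation values of unbounded operators, and it requires $N\le\exp(\bar j^{\theta'})$. Both restrictions come from the lack of a bound like \eqref{lin}. Uniformity in $N$ also remains open for the states projected on the solutions of the Gauss constraint.

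Our results concern a fixed graph and finite time intervals on which no flux degenerates. The regulators are therefore constant, and the objections to this scheme discussed in \cite{DLP} still apply. In fact, \eqref{final} shows that the improved dynamics of LQC cannot emerge from these states and from $H^E$ at large spins, however many nodes are used. Obtaining it requires a different Hamiltonian, for instance a graph-changing one, or a regime of small spins.

\end{document}
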